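\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Thin-film equation for data of arbitrary growth]{Solvability of the thin-film equation\\ for initial data of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the initial traces of non-negative solutions to the one-dimensional thin-film equation $u_t+(u^nu_{xxx})_x=0$ for $2<n<3$. For the porous medium equation, an initial trace must obey the growth bound dictated by scaling. The thin-film equation has an explicit solution of the corresponding critical growth $|x|^{4/n}$ which blows up in finite time. Nevertheless, we prove that \emph{every} non-negative Radon measure on $\R$ is the initial trace of a global solution with zero contact angle, and in fact of a continuum of them. Hence neither the Aronson--Caffarelli theorem nor Widder's uniqueness theorem extends to this equation. Our solutions contain two parabolic menisci, which enter from infinity at $t=0$ and absorb distant mass before it can spread. The proof combines a relative energy with a pointwise bound for $u_x^2-2uu_{xx}$ in terms of the dissipation.
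\end{abstract}

\maketitle

\section{Introduction}

A basic question for a diffusion equation on the whole space is how large the initial datum may be at infinity. For the heat equation the answer goes back to Tychonoff~\cite{Ty} and Widder~\cite{Wi}: a non-negative solution is determined by its initial trace, and the traces are the measures of at most square-exponential growth. For the porous medium equation $u_t=\Delta u^m$ in $\R^N$, B\'enilan, Crandall and Pierre~\cite{BCP} constructed solutions under the condition $\mu(B_R)=O(R^{N+2/(m-1)})$. Aronson and Caffarelli~\cite{AC} proved that it is necessary, and Dahlberg and Kenig~\cite{DK} proved uniqueness. A condition of the same kind governs the degenerate $p$-Laplace equation~\cite{DH}. The restriction disappears for fast diffusion~\cite{HP}, where the diffusivity is small when the solution is large.

The \emph{thin-film equation}
\begin{equation}\label{tfe}
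u_t+(u^nu_{xxx})_x=0\quad\text{in }\R\times(0,\infty)
\end{equation}
describes the height of a viscous film driven by surface tension. It is the fourth-order relative of the porous medium equation: its diffusivity grows with the solution. However, it has no comparison principle. Non-negative solutions for $H^1$ data were constructed in~\cite{BF,BBD,BP}. Finite measures were treated by Dal Passo and Garcke~\cite{DG}, and more recently on the torus, with noise, in~\cite{DGGS,Sa}. Unbounded data have been studied near special solutions, see, e.g.,~\cite{Jo,GW}. To our knowledge, the set of all initial traces has not been determined for any $n$.

Scaling suggests the answer $\mu([-R,R])=O(R^{1+4/n})$. Indeed, for $2<n<3$ there is $c_n>0$ such that
\begin{equation}\label{blowup}
u(x,t)=c_n(1-t)^{-1/n}|x|^{4/n}
\end{equation}
solves \eqref{tfe} until it blows up at $t=1$. At small scales the same exponent gives the sharp criterion for waiting times~\cite{DF}. The stationary solution $x^2$ exceeds this growth, but it is very special. A droplet of mass $M$ at distance $R$ is expected to reach the origin in a time of order $R^{n+4}M^{-n}$, so a sequence of ever heavier droplets should flood the origin at once. In the present paper we shall show that this can always be prevented.

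\subsection{Main result}

Throughout the paper we assume that $2<n<3$, which is the regime of weak slippage. We are concerned with the following class of solutions.

\begin{definition}[Local-energy solution]\label{D:sol}
Let $\mu$ be a non-negative Radon measure on $\R$. A continuous function $u:\R\times(0,\infty)\to[0,\infty)$ is a \emph{local-energy solution} of \eqref{tfe} with initial trace $\mu$ if the following hold.
\begin{enumerate}
\item[(i)] $u\in L^\infty_\loc(0,\infty;H^1_\loc(\R))$, $u$ is smooth in $\{u>0\}$, and $1_{\{u>0\}}u^nu_{xxx}^2\in L^1_\loc(\R\times(0,\infty))$.
\item[(ii)] $u(\cdot,t)\in C^1(\R)$ for a.e.~$t>0$.
\item[(iii)] The flux $J:=1_{\{u>0\}}u^nu_{xxx}$ belongs to $L^1_\loc(\R\times[0,\infty))$, and for all $\varphi\in C^1_c(\R)$ and $t>0$,
\[
\int_\R u(\cdot,t)\varphi\,dx-\int_\R\varphi\,d\mu=\int_0^t\!\!\int_\R J\varphi'\,dx\,dt'.
\]
\end{enumerate}
\end{definition}

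Condition (ii) forces $u_x=0$ wherever $u=0$, so the contact angle is zero. By (iii), $u(\cdot,t)\to\mu$ vaguely as $t\to0_+$. Our result is the following.

\begin{theorem}[Every measure is an initial trace]\label{T:main}
Let $2<n<3$. There is $\omega=\omega(n)>0$ with the following property. For every non-negative Radon measure $\mu$ on $\R$ and every $a>0$, equation \eqref{tfe} has a local-energy solution $u$ on $\R\times(0,\infty)$ with initial trace $\mu$ such that
\begin{equation}\label{asym}
\lim_{|x|\to\infty}\frac{u(x,t)}{x^2}=a\,t^{-\omega}\quad\text{for all sufficiently small }t>0.
\end{equation}
Moreover, $u^{(n+2)/5}\in L^2_\loc(0,\infty;W^{1,\infty}_\loc(\R))$.
\end{theorem}

\begin{remark}[Scope of the theorem]
However fast $\mu$ grows, the solution has quadratic growth at every positive time. The excess mass is drained to infinity, where \eqref{asym} prescribes the pressure $-u_{xx}$. We do not claim that the finite-mass solutions for truncations of $\mu$ converge, and we say nothing about uniqueness among decaying solutions.
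\end{remark}

\medskip\noindent{\bf Structure of the paper.}
Section~\ref{S:men} outlines the proof and constructs a moving reference profile. Section~\ref{S:static} contains estimates for a profile at a fixed time. Theorem~\ref{T:main} is proved in Section~\ref{S:con}. Section~\ref{S:further} records consequences and the cases left open. Two standard lemmas are given in the Appendix.

\medskip\noindent{\bf Notation.}
We set $M(R):=\mu([-R,R])$ and $q:=2(3-n)/5\in(0,1)$. We fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. A dot denotes $d/dt$. The constants $C$, and those implied by $\lesssim$, depend only on $n$ and on choices made once and for all. They never depend on $\mu$ or on the parameters $T,t_0,L,\delta$ below, unless this is stated.

\section{A meniscus entering from infinity}\label{S:men}

\subsection{Outline}

For constants $P,s>0$, the function $U=\frac P2(|x|-s)_+^2$ is a stationary solution. Its wet part has pressure $-P$, so it takes up the liquid which it touches. We let $P(t)$ be a negative power of $t$. We let $s(t)\to\infty$ as $t\to0_+$, so slowly that $M(s(t))$ is at most a tiny power of $1/t$. The solution is compared with $U$ through the relative energy
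\begin{equation}\label{F}
F(t):=\frac12\int(u-U)_x^2\,dx+P\,m(t),\qquad m(t):=\int_{-s}^{s}u\,dx .
\end{equation}
Two requirements compete. The menisci must move slowly enough that they do little work on the film. They must also move fast enough that the flux in $(-s,s)$ has no time to displace mass. These requirements are compatible for $n<3$. A first-moment identity then shows that the swept mass is absorbed, not pushed ahead. The assumption $n>2$ is used to correct $U$ at infinity.

Several tools are borrowed. The functional $\int(\frac12u_x^2+Pu)$ and boundary conditions on the curvature are familiar from the Hele-Shaw neck problem, see~\cite{CENV}. The regularization and the entropy estimate are those of~\cite{BF}. Lemma~\ref{L:G} is a pointwise relative of Bernis' integral inequalities~\cite{Be}. Bounds on mass transport by dissipation and profile estimates are used for other purposes in~\cite{DF,KRV}. The initial trace is recovered from uniform integrability of the flux near $t=0$, as in~\cite{DH} and~\cite[(A2)]{AIS}.

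\subsection{Choice of scales}

Fix $\kappa$ with
\begin{equation}\label{kappa}
\frac n2<\kappa<\frac{n+3}4,
\end{equation}
which is possible since $n<3$. Then fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eta}
2(1+\kappa)>\Big(1+\frac\eta4\Big)(2n-1),\qquad 1-\eta>\frac{4(1+\kappa+n\eta)}{n+7}.
\end{equation}
Both inequalities hold for $\eta=0$ by \eqref{kappa}.

Fix a smooth non-decreasing $\Theta$ with $\Theta(r)=r$ for $r\le1$, $\Theta(r)\le r$ everywhere, and $\Theta$ constant for $r\ge2$. Let $T>0$ be small; it will be reduced finitely many times. We define the scales of length, mass, height, curvature, energy and time by
\begin{gather*}
\ell(t):=\big(T\,\Theta(t/T)\big)^{1/(n+3-\kappa)},\qquad K:=\ell^{-\eta},\qquad H:=\frac K\ell,\\
P:=\frac H{\ell^2},\qquad E:=\frac{H^2}\ell=PK,\qquad \tau:=\frac{\ell^4}{H^n},
\end{gather*}
and we put $\lambda:=\tau/t$ and $\ep:=\lambda/\ell$. Then $\ep\le\ell^{\kappa+n\eta}$ for all $t$, and $\ep\ge\frac12\ell^{\kappa+n\eta}$ for $t\le2T$. All these quantities vary by bounded factors on any interval $[t,2t]$.

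Choose $r_1\ge1$ and $r_{i+1}\ge r_i+1$ such that $i+3+M(i+3)\le e^{\eta r_i/4}$ for all $i\ge1$. Take $T$ so small that $\log(1/\ell)\ge r_1$ for all $t$, and set
\[
s(t):=2-\ell^{\eta/4}+\sum_{i\ge1}\chi\big(\log(1/\ell)-r_i\big).
\]
Then $s\ge1$ is non-increasing, $s(0_+)=\infty$, and $s$ is constant for $t\ge2T$. For each $i\ge1$, the functions $(t\partial_t)^is$ and $(t\partial_t)^i\log\ell$ are bounded independently of $\mu$ and $T$. Moreover,
\begin{equation}\label{s}
s+1+M(s+1)\le\ell^{-\eta/4}\ \text{ for all }t,\qquad -t\dot s\gtrsim\ell^{\eta/4}\ \text{ for }t\le T.
\end{equation}
Put $b:=s/\ell\in[\ell^{-1},\ell^{-1-\eta/4}]$. Since $1-q=(2n-1)/5$, conditions \eqref{kappa} and \eqref{eta} give $\gamma\in(0,\eta/4]$ such that, for $t\le2T$,
\begin{equation}\label{gain}
\ep^{\frac{n+2}n}\lesssim\lambda\ell^\gamma,\qquad
\lambda^{\frac1{2n+2}}+\lambda^{\frac25}b^{1-q}\lesssim\ell^{2\gamma},\qquad
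K\ell\,\lambda^{-\frac4{n+7}}\lesssim\ell^\gamma .
\end{equation}

\subsection{Reference profile}

We look for $U$ in the form
\[
U(x,t)=H\,Z(y,t),\qquad y:=\frac{|x|-s}{\ell},
\]
with $Z=0$ for $y\le0$. A prime denotes $\partial_y$. The flux $j(x,t):=-\int_0^xU_t\,dx'$ is odd in $x$ and vanishes for $|x|\le s$. For $x\ge s$ it equals $(H\ell/\tau)\,\fj[Z]$, where
\[
\fj[Z]:=\ep\,t\dot s\,Z-\lambda\int_0^y\Big(t\partial_tZ+\frac{t\dot H}HZ-\frac{t\dot\ell}\ell\,yZ'\Big)dy .
\]
In particular,
\begin{equation}\label{j0}
\fj\Big[\frac{y^2}2\Big]=-c\,\frac{y^2}2+\lambda p\,\frac{y^3}6,\qquad c:=-\ep\,t\dot s,\quad p:=-\frac{t\dot P}P .
\end{equation}
Here $0\le c\lesssim\ep$ and $0\le p\lesssim1$, and $c=p=0$ for $t\ge2T$.

\begin{lemma}[Reference profile]\label{L:ref}
If $T$ is small, there is a smooth function $Z$ on $[0,\infty)\times(0,\infty)$ such that
\begin{enumerate}
\item[(i)] $Z=y^2/2$ if $y\le3$ or $t\ge2T$;
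\item[(ii)] $y^2/4\le Z\le y^2$, $|Z'|\lesssim y$, and $Z/y^2\to1/2$ as $y\to\infty$;
\item[(iii)] $|Z'''|\lesssim\ep y^{3-2n}$ and $|Z^nZ'''-\fj[Z]|\lesssim\ep y^{3/2}$ for $y\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^\alpha$ be the class of smooth functions on $[1,\infty)\times(0,\infty)$ with $|\partial_y^i(t\partial_t)^{i'}\phi|\le C_{i,i'}y^{\alpha-i}$ for all $i,i'$, with constants independent of $\mu$ and $T$. If $\phi\in\ep S^\alpha$, $\alpha>0$, and $\phi$ vanishes for $y\le3$, then $\fj[\phi]\in\ep S^{\alpha+1}$. Write $\cR[Z]:=Z^nZ'''-\fj[Z]$.

Since $n>2$, we can fix $2=\alpha_0>\alpha_1>\dots>\alpha_N=1/2$ with $\alpha_k\ne1$ and $\alpha_k-\alpha_{k+1}\le2n-4$. We construct $Z_k$ satisfying (i) and
\[
Z_k-\tfrac12y^2\in\ep S^{\alpha_1},\qquad Z_k'''\in\ep S^{3-2n},\qquad\cR[Z_k]\in\ep S^{\alpha_k+1}.
\]
The first of these implies (ii) for small $T$, and then $Z_k^\beta\in S^{2\beta}$ for all $\beta\in\R$.

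By \eqref{j0}, $Z_0:=y^2/2$ has these properties. Given $Z_k$, put $\alpha:=\alpha_{k+1}$ and
\[
g:=-Z_k^{-n}\cR[Z_k]\in\ep S^{\alpha_k+1-2n}\subset\ep S^{\alpha-3}\cap\ep S^{3-2n}.
\]
Define $\psi$ as follows. Let $\psi'':=-\int_y^\infty g$. Let $\psi':=\int_1^y\psi''$ if $\alpha>1$, and $\psi':=-\int_y^\infty\psi''$ if $\alpha<1$. Finally let $\psi:=\int_1^y\psi'$. Then $\phi:=\chi(y-3)\psi$ belongs to $\ep S^\alpha$, and $\phi'''=g$ for $y\ge4$. For $Z_{k+1}:=Z_k+\phi$ we have $Z_{k+1}'''\in\ep S^{3-2n}$ and
\[
\cR[Z_{k+1}]=\big(\cR[Z_k]+Z_k^n\phi'''\big)+(Z_{k+1}^n-Z_k^n)Z_{k+1}'''-\fj[\phi].
\]
The first term vanishes for $y\ge4$. The second lies in $\ep^2S^{(2n-2+\alpha)+(3-2n)}$. Hence all three terms lie in $\ep S^{\alpha+1}$. For $t\ge2T$ we have $\cR[Z_k]=0$, so $\phi=0$. The function $Z:=Z_N$ has the required properties.
\end{proof}

\section{Estimates for rescaled profiles}\label{S:static}

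In this section the time is fixed, and $Z$ is as in Lemma~\ref{L:ref}. Let $b\ge1$ and $Y\ge4$, and let $v\ge0$ be an $H^1$ function of $z\in[-b-Y,b+Y]$. On each half of this interval we also use the coordinate $y=|z|-b$. Put $W:=v-Z$ and
\[
\cF:=\frac12\int W_z^2\,dz+\int_{-b}^bv\,dz,\qquad\cD:=\int_{\{v>0,\ y\ne0\}}v^nW_{zzz}^2\,dz .
\]
Note that $W_{zzz}=v_{zzz}$ for $y<3$, $y\ne0$.

Every unit interval in $[-b,b]$ contains a point where $v\le\cF$. Hence $|W|\le\cF+(2\cF)^{1/2}(1+y_+)^{1/2}$. We can therefore fix $c_0\in(0,1/2)$ such that $\cF\le c_0$ implies
\begin{equation}\label{W}
|W|\lesssim(1+y_+)^{1/2},\qquad v\le1\ \text{ for }y\le1,\qquad|W|\le Z/4\ \text{ for }y\ge1.
\end{equation}
We call $v$ \emph{admissible} if $\cF\le c_0$, $v\in H^2$, $v$ is locally $H^3$ in $\{v>0\}$, $\cD<\infty$, and $W'=W''=0$ at $y=Y$. In the rest of this section $v$ is admissible.

Since $v\gtrsim y^2$ for $y\ge1$, integration from $y=Y$ gives
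\begin{equation}\label{far}
|W''|\lesssim\cD^{1/2}y^{1/2-n},\qquad|W'|\lesssim\cD^{1/2}y^{3/2-n}\qquad\text{for }y\ge1.
\end{equation}
This uses only the part of $\cD$ in $\{y\ge1\}$. Let $\sigma\in(0,1]$ and $y_*\in[0,1]$. Integrating further, we see on either half of the interval that
\begin{equation}\label{near}
v\ge\sigma\text{ on }[y_*,1]\quad\Longrightarrow\quad|W'|+|W''|\lesssim(\cD/\sigma^n)^{1/2}\text{ on }[y_*,1].
\end{equation}

\subsection{The discriminant}

Set $G:=v_z^2-2vv_{zz}$ on $\{v>0\}$ and $G:=0$ elsewhere. This is the discriminant of the osculating parabola. With $r:=\sqrt v$ we have, on $\{v>0\}$,
\begin{equation}\label{Gid}
G_z=-2vv_{zzz},\qquad r_{zz}=-\frac G{4r^3}.
\end{equation}
A parabola with $G>0$ crosses zero transversally. The next lemma quantifies the dissipation needed to avoid this.

\begin{lemma}[Pointwise bound for the discriminant]\label{L:G}
At every point with $y\le2$ and $v>0$,
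\begin{equation}\label{G}
G\lesssim\cD^{2/5}v^q,\qquad G_+^{\frac{n+2}2}\,|v_z|^{3-n}\lesssim\cD\,v^{3-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g>0$, $h$ and $\beta$ be the values of $G$, $v$ and $|v_z|$ at the point. Move from it in a direction in which the derivative of $v$ is non-positive. Continue as long as $v>0$, $G>g/2$ and $y<3$. Along this path $r_{zz}<-g/(8r^3)$, so $v$ decreases strictly. Integrating $d(r_z^2)/dr=2r_{zz}$, we obtain
\begin{equation}\label{slope}
v_z^2\ge\beta^2\,\frac vh+\frac g2\Big(1-\frac vh\Big).
\end{equation}
The path cannot end at $y=3$, because \eqref{W} gives $v\ge27/8$ there, while $h\le5/2$. It cannot end at a zero of $v$, because $v_z=0$ there, contrary to \eqref{slope}. So it ends where $G=g/2$. By \eqref{Gid}, the Cauchy--Schwarz inequality and the substitution $v=h\xi$,
\[
g^2\le16\,\cD\int_{\text{path}}v^{2-n}dz\le16\,\cD\,h^{3-n}\int_0^1\frac{\xi^{2-n}\,d\xi}{\big(\beta^2\xi+\frac g2(1-\xi)\big)^{1/2}}.
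\]
Dropping $\beta^2\xi$ gives $g^{5/2}\lesssim\cD h^{3-n}$, since $n<3$. This is the first estimate. For the second, use
\[
\beta^2\xi+\tfrac g2(1-\xi)\ge(\beta^2\xi)^{3-n}\big(\tfrac g2(1-\xi)\big)^{n-2},
\]
and note that $\xi^{(1-n)/2}(1-\xi)^{(2-n)/2}$ is integrable on $(0,1)$.
\end{proof}

\begin{lemma}[Slope estimates]\label{L:slope}
It holds that
\begin{align}
G&\lesssim\cD^{\frac2{n+2}}+\cD^{\frac12}&&\text{at }y=1,\label{G1}\\
v_z^2&\lesssim(1+\cD)\,v^q&&\text{for }y\le1.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{W} and the mean value theorem, $v'\ge7/8$ at some $y\in(1,2)$. There \eqref{G} gives $G\lesssim\cD^{2/(n+2)}$. By \eqref{Gid}, the oscillation of $G$ on $[1,2]$ is $\lesssim\cD^{1/2}$. This proves \eqref{G1}.

For \eqref{lip}, start at a point where $v_z\ne0$. Follow the graph upwards until a critical point or $y=1$ is reached. At the end point, $r_z^2\lesssim1+\cD$ by \eqref{far}. On the way, $d(r_z^2)/dr\ge-C\cD^{2/5}r^{2q-3}$ by \eqref{Gid} and \eqref{G}. Since $q<1$, at the starting point we get $r_z^2\lesssim1+\cD+\cD^{2/5}r^{2q-2}$. Multiply by $4r^2$ and recall that $v\le1$.
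\end{proof}

\subsection{Flux and energy}

\begin{lemma}[$L^1$ estimate for the flux]\label{L:flux}
If $d\ge\cD$ and $d\ge b^{-(n+7)}$, then
\[
\int_{(-b,b)\cap\{v>0\}}v^n|v_{zzz}|\,dz\lesssim d^{\frac{n+3}{n+7}}.
\]
\end{lemma}

\begin{proof}
Let $h=v(z_1)\le1$ be the maximum of $v$ on $[-b,b]$. We may assume $h>0$ and $z_1\ge0$. The integral is at most $(\cD\,h^{n-1}\cF)^{1/2}$, so it suffices to prove $h^{n+7}\lesssim d$.

Put $\varrho:=(h^{n+2}/d)^{1/5}$, and let $C_1$ be a large constant. If $\varrho\le C_1$, then $h^{n+7}\le h^{n+2}\lesssim d$. Let $\varrho>C_1$. By \eqref{Gid} and \eqref{G},
\begin{equation}\label{semi}
r_{zz}\ge-C\sqrt h\,\varrho^{-2}\quad\text{wherever }v\ge h/4\text{ and }y\le2.
\end{equation}
We claim that $0\le r_z(z_1)\lesssim\sqrt h/\varrho$. If $z_1<b$, then $r_z(z_1)=0$. If $z_1=b$, then $r_z(b)\ge0$, and \eqref{semi} gives $v\ge h/4$ on $[b,b+1]$ for $C_1$ large. Then \eqref{near} yields $v_z(b)\lesssim(d/h^n)^{1/2}=h\varrho^{-5/2}$, and the claim follows.

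By the claim and \eqref{semi}, $v\ge h/4$ on a subinterval of $[-b,z_1]$ of length $\gtrsim\min\{\varrho,b\}$. Hence $h\min\{\varrho,b\}\lesssim\cF\le1$. In either case $h^{n+7}\lesssim d$.
\end{proof}

\begin{lemma}[Coercivity]\label{L:coer}
If $\cD\le d$ and $0<d\le4^{-(n+1)}$, then
\[
\int W_z^2\,dz\lesssim d^{\frac1{2n+2}}+d^{\frac25}b^{1-q}.
\]
\end{lemma}

\begin{proof}
Put $\sigma:=d^{1/(n+1)}\le1/4$, and recall that $v\ge3/8$ at $y=1$. On each half of the interval, let $y_*\in[0,1)$ be minimal such that $v\ge\sigma$ on $[y_*,1]$. By \eqref{near}, $|W'|+|W''|\lesssim\sigma^{1/2}$ on $[y_*,1]$. If $y_*>0$, then $v=\sigma$ at $y_*$, and at this point \eqref{G} gives
\[
(y_*+W')^2=G+2\sigma(1+W'')\lesssim\sigma^{8/5}+\sigma .
\]
So in all cases $y_*\lesssim\sigma^{1/2}$, and $|v'|\lesssim\sigma^{1/2}$ at $y_*$.

Let $\Omega$ be the interval between the two points just found. Integration by parts, \eqref{G} and H\"older's inequality give
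\[
3\int_\Omega v_z^2=\int_\Omega G+2\,[vv_z]_{\partial\Omega}\lesssim d^{2/5}\Big(\int_\Omega v\Big)^q|\Omega|^{1-q}+\sigma^{1/2}\lesssim d^{2/5}b^{1-q}+\sigma^{1/2}.
\]
Also $\int_\Omega Z_z^2\lesssim\sigma^{3/2}$. The integral of $W_z^2$ over $\{y_*\le y\le1\}$ is $\lesssim\sigma$. Over $\{y\ge1\}$ it is $\lesssim d$, by \eqref{far} and $n>2$.
\end{proof}

\section{Construction of local-energy solutions}\label{S:con}

\subsection{Approximation}

Fix $t_0\in(0,T/2)$ and $L\ge s(t_0)+4$. In this paragraph all scales are evaluated at $t_0$. Let $U^\flat$ be a smooth positive function on $[-L,L]$ which equals $U$ for $|x|\ge s+\ell$. We take it so close to $U$ in $H^1$ that $\int_{-s}^sU^\flat\le\ell$ and $\int(U^\flat-U)_x^2\le\ell E$. With a standard mollifier $\rho_\ell$ supported in $[-\ell,\ell]$, put
\[
u_0:=\rho_\ell*\big(\mu|_{[-s+\ell,\,s-\ell]}\big)+U^\flat .
\]
The relative energy \eqref{F} of $u_0$ on $(-L,L)$ is $\lesssim M(s)^2\ell^{-3}+PM(s)+\ell E$. So \eqref{s} gives
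\begin{equation}\label{init}
F(t_0)\lesssim\ell^\gamma E,\qquad\int_{-R}^Ru_0\,dx\le M(R+1)+1\quad\text{for }R\le s(t_0).
\end{equation}
We take $T$ so small that $F(t_0)\le c_0E/2$. Note that $u_0\to\mu$ vaguely as $t_0\to0_+$.

Fix a smooth $f$ on $(0,\infty)$ with $0<f(r)\le r^n$, $f(r)=r^4$ for $r\le1/2$, and $f(r)=r^n$ for $r\ge1$. Put $f_\delta(r):=\delta^nf(r/\delta)$, where $0<\delta<\min\{3/16,\min u_0\}$. We consider
\begin{equation}\label{approx}
\left\{\begin{aligned}
&u_t+(f_\delta(u)u_{xxx})_x=0&&\text{in }(-L,L)\times(t_0,\infty),\\
&u_x=U_x,\quad u_{xx}=U_{xx}&&\text{at }x=\pm L,\\
&u=u_0&&\text{at }t=t_0.
\end{aligned}\right.
\end{equation}
Mass may leave through the boundary. By Lemma~\ref{A:cl} there is a local positive classical solution. Let $T_\delta$ be the supremum of the times up to which it exists and satisfies $F\le c_0E$.

We write $w:=u-U$, $J:=f_\delta(u)u_{xxx}$ and $D:=\int f_\delta(u)w_{xxx}^2\,dx$. Here $w_{xxx}$ is taken away from $x=\pm s$. The rescaled profile is
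\[
v(z):=H^{-1}u(\ell z,t),\qquad\text{with }b=s/\ell,\quad Y=(L-s)/\ell\ge4 .
\]
Then $\cF=F/E$. For $t<T_\delta$, \eqref{W} gives $u\ge3H/16>\delta$ in $\{y\ge1\}$, so $f_\delta(u)=u^n$ there. Hence \eqref{far} holds with $\tau D/E$ in place of $\cD$.

\begin{lemma}[Relative energy identity]\label{L:id}
For $t_0<t<T_\delta$,
\begin{equation}\label{id}
\dot F+D=\dot P\,m+\frac E\tau(\cI_++\cI_-),
\end{equation}
where $\cI_\pm$ is the following expression, evaluated on the half $\{\pm z>0\}$:
\begin{equation}\label{I}
\begin{split}
\cI_\pm={}&-c\,Q+\lambda p\Big(\frac{W''(1)}6-\frac{W'(1)}2+\int_0^1yW'\,dy\Big)\\
&+\int_1^Y\big(\fj[Z]-v^nZ'''\big)W'''\,dy,\qquad Q:=\Big(\frac{W''}2-W'+W\Big)(1).
\end{split}
\end{equation}
The last integral in \eqref{I} is $\lesssim\ep(\tau D/E)^{1/2}$ in absolute value.
\end{lemma}

\begin{proof}
We have $w_t=-(J-j)_x$, and $w_x=w_{xx}=0$ at $\pm L$. Moreover $w_{xx}$ jumps by $\mp P$ at $\pm s$, where $j=0$. Two integrations by parts give
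\[
\frac d{dt}\,\frac12\int w_x^2=\int w_{xx}(J-j)_x=-\int(J-j)w_{xxx}+P\big(J(s)-J(-s)\big).
\]
Also $\dot m=J(-s)-J(s)+\dot s\,(u(s)+u(-s))$. The values $J(\pm s)$ cancel in $\dot F$. Since $U_{xxx}$ is supported in $\{y\ge3\}$, we obtain
\[
\dot F+D=\dot Pm+P\dot s\,\big(u(s)+u(-s)\big)+\int_{|x|>s}(j-u^nU_{xxx})\,w_{xxx}\,dx .
\]
After rescaling, this is \eqref{id} with $\cI_\pm=-cW(0)+\int_0^Y(\fj[Z]-v^nZ''')W'''dy$. Inserting \eqref{j0} on $(0,1)$ and integrating by parts there gives \eqref{I}.

By Lemma~\ref{L:ref} and \eqref{W}, for $y\ge1$,
\[
|\fj[Z]-v^nZ'''|\lesssim\ep y^{3/2}+y^{2n-2}|W|\,\ep y^{3-2n}\lesssim\ep y^{3/2}.
\]
Since $v^n\gtrsim y^{2n}$ and $\int_1^\infty y^{3-2n}dy<\infty$, the Cauchy--Schwarz inequality gives the last assertion.
\end{proof}

\subsection{Weak convergence of approximate solutions}

We denote the solution of \eqref{approx} by $u_\delta$, and its energy and dissipation by $F_\delta$ and $D_\delta$. For the limit function, $J$ and $D$ are defined with the mobility $u^n$ on $\{u>0\}$, so that $\cD=\tau D/E$.

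\begin{lemma}[Removal of the regularization]\label{L:lim}
Along a sequence $\delta\to0$ we have $T_\delta\to T_*\in(t_0,\infty]$, and $u_\delta\to u$ locally uniformly on $[-L,L]\times[t_0,T_*)$. The limit is smooth in the interior of $\{u>0\}$, solves $u_t+J_x=0$, and satisfies $F\le c_0E$. Its rescaled profile is admissible for a.e.~$t$. There is a set $\cT\ni t_0$ of full measure in $[t_0,T_*)$ such that
\begin{equation}\label{EI}
F(t_2)+\int_{t_1}^{t_2}D\,dt\le F(t_1)+\int_{t_1}^{t_2}\frac E\tau(\cI_++\cI_-)\,dt
\end{equation}
for $t_1\in\cT$ and $t_1<t_2<T_*$. If $T_*<\infty$, then
\begin{equation}\label{exit}
\liminf_{\cT\ni t\uparrow T_*}F(t)\ge c_0E(T_*).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C_*$ may depend on $\mu,T,t_0,L$ and a finite time horizon, but not on $\delta$. By Lemma~\ref{L:id}, \eqref{W} and \eqref{far}, we have $|\cI_\pm|\lesssim\ep+\ep(\tau D_\delta/E)^{1/2}$. Since $\dot P\le0$, it follows that
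\begin{equation}\label{crude}
\dot F_\delta+\tfrac12D_\delta\le C_*\quad\text{on }(t_0,T_\delta).
\end{equation}
Thus $u_\delta$ is bounded in $L^\infty_tH^1_x$, and $\iint f_\delta(u_\delta)(\partial_x^3u_\delta)^2\le C_*$. By the proof of Lemma~\ref{A:cp}, $u_\delta$ is bounded in $C^{1/2,1/8}$.

Let $\Psi\ge0$ solve $\Psi''=1/f_\delta$ with $\Psi(1)=\Psi'(1)=0$. Let $0\le\zeta\in C_c^\infty(-L,L)$ equal $1$ on $[-L+1,L-1]$. Omitting the index $\delta$, we have
\[
\frac d{dt}\int\zeta\Psi(u)+\int\zeta u_{xx}^2=\frac12\int\zeta''u_x^2+\int\zeta'\Psi'(u)J\le C_*(1+D),
\]
because $3/16\le u\le C_*$ on the support of $\zeta'$. Also $\int\Psi(u_0)\le C_*$. Together with \eqref{far}, this bounds $u_\delta$ in $L^2_tH^2_x$.

For fixed $\delta$, $\Psi(r)$ is comparable to $r^{-2}$ near $0$. So the bounds on $\int\zeta\Psi(u_\delta)$ and on the $C^{1/2}$ norm keep $u_\delta$ away from zero. By Lemma~\ref{A:cl}, if $T_\delta<\infty$, then the solution continues past $T_\delta$, and therefore $F_\delta(T_\delta)=c_0E(T_\delta)$. Now \eqref{crude} and $F(t_0)\le c_0E(t_0)/2$ show that $T_\delta-t_0$ is bounded below.

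Choose a sequence with $T_\delta\to T_*$, and apply Lemma~\ref{A:cp}. By interpolation, $u_\delta\to u$ strongly in $L^2_tH^1_x$. So, along a subsequence, $F_\delta\to F$ on a set $\cT\ni t_0$ of full measure. At every time, $F\le\liminf F_\delta$.

In $\{y\ge1\}$ the third derivatives converge weakly in $L^2$. There $W'$ and $W''$ are integrals of $W'''$ from $y=Y$. Hence the boundary conditions persist for a.e.~$t$, and the time integral of \eqref{I} converges. Fatou's lemma applies to $D_\delta$ on $\{u>0\}$. This proves admissibility and \eqref{EI}.

Finally, if $T_*<\infty$, then \eqref{crude} gives $c_0E(T_\delta)\le F_\delta(t)+C_*(T_\delta-t)$ for $t\in\cT$. Letting $\delta\to0$ and then $t\uparrow T_*$, we obtain \eqref{exit}.
\end{proof}

\subsection{Local estimates}

We now estimate the limit $u$, with constants independent of $t_0$ and $L$. Let $A$ be a constant depending only on $n$, and let $T$ be small. Lemma~\ref{L:coer} and \eqref{gain} show that, for a.e.~$t\le2T$,
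\begin{equation}\label{small}
\cD\le A\lambda\quad\Longrightarrow\quad\int W_z^2\,dz\le C_A\,\ell^{2\gamma}.
\end{equation}

\begin{lemma}[Work of the menisci]\label{L:work}
For $t_1\in\cT$ and $t_1<t_2<T_*$,
\begin{equation}\label{EI2}
F(t_2)+\frac12\int_{t_1}^{t_2}D\,dt\le F(t_1)+C\int_{(t_1,t_2)\cap(0,2T)}\ell^\gamma E\,\frac{dt}t .
\end{equation}
Moreover, for $t\le T$,
\begin{equation}\label{avg}
\int_{(t,2t)\cap(t_0,T_*)}\cD\,dt'\lesssim t\,\lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge2T$ we have $\cI_\pm=0$. Let $t\le2T$. At $y=1$ we have $v=\frac12+W$, $v'=1+W'$ and $v''=1+W''$. Hence
\[
-Q=\tfrac12G-\tfrac12W'^2+WW''\le C\big(\cD^{\frac2{n+2}}+\cD^{\frac12}\big),
\]
by \eqref{G1}, \eqref{W} and \eqref{far}. Since $0\le c\lesssim\ep$ and $\lambda\le\ep$, Lemma~\ref{L:id} and \eqref{far} give
\[
\cI_++\cI_-\le C\ep\big(\cD^{\frac2{n+2}}+\cD^{\frac12}\big)+C\lambda\|W_z\|_{L^2}.
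\]
By Young's inequality, $\ep^2\le\ep^{(n+2)/n}$ and \eqref{gain}, the first term is at most $\cD/4+C\lambda\ell^\gamma$.

For the second term, note that $\|W_z\|_{L^2}\le1$, and take $A=4C$. If $\cD\ge A\lambda$, this term is at most $\cD/4$. Otherwise it is $\lesssim\lambda\ell^\gamma$ by \eqref{small}. Thus $\cI_++\cI_-\le\cD/2+C\lambda\ell^\gamma$, and \eqref{EI2} follows from \eqref{EI}.

Since $F\le c_0E$, \eqref{EI2} bounds the integral of $D=E\cD/\tau$ over $(t,2t)\cap(t_0,T_*)$ by $CE(t)$. This is \eqref{avg}, because $\tau=t\lambda$.
\end{proof}

\begin{lemma}[Uniform integrability of the flux]\label{L:Phi}
For $t_0<t<T_*$ with $t\le T$,
\begin{equation}\label{Phi}
\Phi(t):=\int_{t_0}^t\int_{-s(t')}^{s(t')}|J|\,dx\,dt'\lesssim\ell(t)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For small $T$ we have $\lambda\ge\ell^{n+7}\ge b^{-(n+7)}$. So Lemma~\ref{L:flux} applies with $d=\cD+\lambda$, and after rescaling it gives
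\[
\int_{-s}^s|J|\,dx\lesssim\frac{K\ell}\tau(\cD+\lambda)^{\frac{n+3}{n+7}}.
\]
By \eqref{avg} and Jensen's inequality, a dyadic time interval contributes at most $CK\ell\,\lambda^{-4/(n+7)}$ to $\Phi$. This is $\lesssim\ell^\gamma$ by \eqref{gain}. As $\ell$ is a positive power of $t$ on $(0,T]$, we may sum over the dyadic intervals below $t$.
\end{proof}

\begin{lemma}[Absorption of the swept mass]\label{L:abs}
If $T$ is small, then $F\lesssim\ell^\gamma E$ on $[t_0,T_*)$, and $T_*=\infty$.
\end{lemma}

\begin{proof}
Let $t_0\le t$, $2t\le T$ and $2t<T_*$. Consider the first moment
\[
N(t'):=\int\big(s(t')-|x|\big)_+\,u(x,t')\,dx\ge0 .
\]
We first test the equation on $(t_0,t)$ with the time-independent function $(s(t)-|x|)_+$. Its support lies in $[-s(t'),s(t')]$ for all $t'\le t$. By \eqref{init}, \eqref{s} and \eqref{Phi},
\[
N(t)\le s(t)\big(M(s(t)+1)+1\big)+\Phi(t)\lesssim\ell(t)^{-\eta/2}.
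\]
Testing with the moving function $(s(t')-|x|)_+$ gives $\dot N\le\dot s\,m+\int_{-s}^s|J|$. Hence
\[
\int_t^{2t}|\dot s|\,m\,dt'\le N(t)+\Phi(2t)\lesssim\ell(t)^{-\eta/2}.
\]
By \eqref{s}, the mean of $m/K$ over $(t,2t)$ is therefore $\lesssim\ell^{\eta/4}\le\ell^\gamma$. By \eqref{avg}, the mean of $\cD$ is $\lesssim\lambda$. Chebyshev's inequality gives a set of times of positive measure in $(t,2t)$ at which $m/K\lesssim\ell^\gamma$ and $\cD\lesssim\lambda$. Since $\cF=\frac12\int W_z^2+m/K$, \eqref{small} yields
\begin{equation}\label{reset}
F(t_1)\lesssim\ell(t)^\gamma E(t)\quad\text{for some }t_1\in\cT\cap(t,2t).
\end{equation}

Now let $t_2\in(t_0,T_*)$. If $t_2\le4t_0$, apply \eqref{EI2} with $t_1=t_0$ and use \eqref{init}. Otherwise apply \eqref{EI2} with $t_1$ from \eqref{reset}, for $t=\frac14\min\{t_2,2T\}$. In both cases $F(t_2)\lesssim\ell(t_2)^\gamma E(t_2)$, since the scales are constant after $2T$.

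The constant here does not depend on $T$. So for small $T$ we get $F\le c_0E/2$ on $[t_0,T_*)$. By \eqref{exit}, $T_*=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

We are now in a position to remove the remaining parameters.

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $T$ as above. Let $u_k$ be the function constructed for $t_0=t_k\to0_+$ and $L=s(t_k)+4+k$, and let $J_k$ be its flux.

Consider a compact rectangle in $\R\times(0,\infty)$. By $F\le c_0E$ and \eqref{W}, the $u_k$ are bounded in $L^\infty_tH^1_x$ on it. By \eqref{EI2} and the local boundedness of $U_{xxx}$ away from $|x|=s$, the integrals $\iint_{\{u_k>0\}}u_k^n(\partial_x^3u_k)^2$ are bounded. Lemma~\ref{A:cp} and a diagonal argument give a subsequence such that $u_k\to u$ locally uniformly and $J_k\to J$ weakly in $L^2_\loc$. The limit satisfies Definition~\ref{D:sol}\,(i), and $u_t+J_x=0$ for $t>0$.

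We next check the contact angle. Note that $1-q/2=(n+2)/5$. We use \eqref{lip} for $y\le1$, and \eqref{W}, \eqref{far} for $y\ge1$. They bound the Lipschitz constant of $u_k(\cdot,t)^{(n+2)/5}$ on the rectangle by a multiple of $(1+\cD)^{1/2}$, with a factor independent of $k$. By Fatou's lemma, $u^{(n+2)/5}\in L^2_\loc(0,\infty;W^{1,\infty}_\loc(\R))$. Since $(n+2)/5<1$, for a.e.~$t$ the function $u(\cdot,t)$ has derivative $0$ at its zeros. Moreover $|u_x|$ is locally bounded by a multiple of $u^{(3-n)/5}$. This gives (ii).

For the initial trace, fix $R>0$ and $\varphi\in C_c^1(-R,R)$. Let $t\le T$ be so small that $s(t)>R$. By \eqref{Phi},
\[
\int_{t_k}^t\!\int_{-R}^R|J_k|\lesssim\ell(t)^\gamma,\qquad
\Big|\int\varphi\,\big(u_k(\cdot,t)-u_k(\cdot,t_k)\big)\Big|\lesssim\|\varphi'\|_\infty\,\ell(t)^\gamma .
\]
Recall that $u_k(\cdot,t_k)\to\mu$ vaguely. Letting $k\to\infty$, we find that $J\in L^1((-R,R)\times(0,t))$, and that $\int\varphi\,u(\cdot,t)\to\int\varphi\,d\mu$ as $t\to0_+$. Together with the equation for $t>0$, this gives (iii).

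By \eqref{W}, $|u-U|\lesssim H(1+y_+)^{1/2}$. So Lemma~\ref{L:ref}\,(ii) shows that $u(x,t)/x^2\to P(t)/2$ as $|x|\to\infty$. For $t\le T$ we have $P(t)=t^{-\omega}$, where
\[
\omega:=\frac{3+\eta}{n+3-\kappa}>\frac1n .
\]
This proves the theorem for $a=1/2$.

For general $a$, choose $B>0$ with $B^{1-n\omega}=2a$. Let $u$ be the solution just constructed for the measure $\mu/B$. Then $Bu(x,B^nt)$ is a local-energy solution with initial trace $\mu$, and it satisfies \eqref{asym}.
\end{proof}

\section{Further consequences and open cases}\label{S:further}

\subsection{Failure of the classical theorems}

Theorem~\ref{T:main} excludes any necessary growth condition of Aronson--Caffarelli type. It also shows that the datum of the blow-up solution \eqref{blowup} has global solutions as well.

By \eqref{asym}, different values of $a$ give solutions which differ at all small positive times. In particular, there are non-trivial non-negative solutions with trace $\mu=0$, so Widder's theorem fails. This is a different phenomenon from the non-uniqueness in~\cite{BBD}, which comes from the freedom in the contact angle.

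Regarded as functions of $x_1$, our solutions solve $u_t+\operatorname{div}(u^n\nabla\Delta u)=0$ in $\R^N$. Hence both classical theorems fail in every dimension.

\subsection{Other exponents and dimensions}

The proof uses $n>2$ in Lemma~\ref{L:ref} and through the convergence of $\int_1^\infty y^{3-2n}dy$. It uses $n<3$ in Lemma~\ref{L:G} and in \eqref{kappa}. We do not know which measures are initial traces for $n\le2$ or $n\ge3$. Nor do we know whether every measure on $\R^N$, $N\ge2$, is an initial trace for $2<n<3$.

\appendix
\section{Some lemmas}

The following two facts are adaptations of arguments in~\cite{BF}. They rest on the Schauder theory for linear parabolic boundary value problems~\cite{So}: for $\partial_t+A(x,t)\partial_x^4$ with a H\"older continuous coefficient bounded away from $0$, interior Schauder estimates hold. Under the complementing condition they hold up to the boundary, and the problem is solvable in H\"older classes for compatible data.

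\begin{lemma}[Compactness]\label{A:cp}
Let $\Sigma$ be a bounded space-time rectangle. Let $g_i(r)=r^n$, or $g_i=f_{\delta_i}$ with $\delta_i\to0$. Let $u_i\in C(\overline\Sigma)$ be non-negative and smooth in $\Sigma\cap\{u_i>0\}$. Suppose that
\[
\partial_tu_i+\partial_xJ_i=0,\qquad J_i=1_{\{u_i>0\}}g_i(u_i)\partial_x^3u_i ,
\]
and that $\|u_i\|_{L^\infty_tH^1_x}$ and $\iint_{\{u_i>0\}}g_i(u_i)(\partial_x^3u_i)^2$ are bounded. Then $(u_i)$ is bounded in $C^{1/2,1/8}(\overline\Sigma)$. A subsequence converges uniformly to some $u$, and in $C^\infty_\loc(\Sigma\cap\{u>0\})$. Moreover, $J_i\to1_{\{u>0\}}u^nu_{xxx}$ weakly in $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
The $J_i$ are bounded in $L^2$. Test the equation with a bump function of width $\varrho$ located near $x$. This bounds $|u_i(x,t)-u_i(x,t')|$ by a multiple of $\varrho^{1/2}+\varrho^{-3/2}|t-t'|^{1/2}$. The choice $\varrho=|t-t'|^{1/4}$ gives the H\"older bound, and hence uniform convergence of a subsequence.

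The function $V_i$ defined by $\partial_xV_i=u_i$ and $\partial_tV_i=-J_i$ solves $\partial_tV_i+g_i(u_i)\partial_x^4V_i=0$ in $\{u_i>0\}$. Interior Schauder estimates and a bootstrap give smooth convergence in $\{u>0\}$. On $\{u<\sigma\}$, the $L^2$ norm of $J_i$ is $O(\sigma^{n/2})$ for large $i$. This identifies the weak limit.
\end{proof}

\begin{lemma}[Classical solutions]\label{A:cl}
Problem \eqref{approx} has a positive classical solution for a short time, which is smooth for $t>t_0$. It continues beyond any finite time up to which it is bounded away from zero and bounded in $C^{1/2,1/8}$.
\end{lemma}

\begin{proof}
The boundary operators $(\partial_x^i,\partial_x^{i+1})$, $i=1,2$, satisfy the complementing condition. Indeed, the decaying modes on a half-line are $e^{k_1x}$ and $e^{k_2x}$ with distinct non-zero $k_1,k_2$, and the relevant determinant is $(k_1k_2)^i(k_2-k_1)\ne0$. Since $u_0=U(\cdot,t_0)$ near $\pm L$, the compatibility conditions for $C^{4+\alpha,1+\alpha/4}$, $0<\alpha<1$, hold. Local existence follows from the linear theory and the contraction principle.

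For the continuation, apply the Schauder estimates up to the boundary to the primitive $V$ of the previous proof. It solves $V_t+f_\delta(u)V_{xxxx}=0$, with $V_{xx}=U_x$ and $V_{xxx}=U_{xx}$ at $\pm L$. A bootstrap bounds all derivatives of $u$ up to the given time, from which the solution can be restarted.
\end{proof}

\end{document}
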